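\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\dg}{\dagger}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\C}{{\cal C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Jin}{J_{\rm in}}
\newcommand{\Jout}{J_{\rm out}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\begin{document}

\title{Exact Actions for (Free) Massive Bosons of Any Spin\\ in $AdS\times S$ and Plane Wave Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The curvature corrections that make a massive higher spin field consistent usually form an infinite series, with more derivatives at each order. In spaces of constant curvature the series is known to close. We prove that a finite number of derivatives also suffices in $AdS_p\times S^q$ with arbitrary ratio of radii, in $AdS_4\times \CC P^3$, more generally in any product of a constant curvature spacetime with a flat or rank one symmetric space, and in every Cahen--Wallach plane wave. The result holds for every Young diagram and in every dimension $D\geq3$. In the products the mass has to be large in units of the curvature, while in the plane waves any positive mass is allowed. The action is real, local and gauge invariant, and has a smooth flat limit. It propagates the flat space number of polarizations, inside the light cone and without ghosts. All these properties are exact in the curvature. The consistency condition is solved separately at small and at large internal (or light cone) momentum, and the two solutions are joined by a factorization of Birkhoff type.
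\end{abstract}

\section{Introduction}

Loop variables \cite{LV} give gauge invariant equations for the massive modes of the open string, and these equations can be carried over to curved spacetime \cite{Curv}. Sathiapalan \cite{S} asked whether they then follow from an action. He found for spin 2 that they must be corrected iteratively in the curvature, and that in AdS or dS space the iteration stops and leaves an exact action. The corrections in other backgrounds were left open. Here we construct exact actions for all the bosonic massive modes, in a class of backgrounds whose curvature is not constant.

For spin 2 a good deal is now known. Einstein spaces, and general metrics in an expansion in $1/m^2$, were treated in \cite{BGKP}. Theories with five polarizations on arbitrary four dimensional backgrounds have since been extracted from massive gravity \cite{BDS,MV}; see also \cite{FKSY}. For higher spin there are exact actions in (A)dS \cite{Z,BKL}. Buchbinder, Krykhtin and Lavrov \cite{BKL2} concluded that the BRST construction requires constant curvature if inverse powers of the mass are forbidden, and proposed looking for Lagrangians that contain such powers.

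Three approaches go beyond constant curvature. The first, and the closest to ours, gives up the action. Cortese, Rahman and Sivakumar \cite{CRS} obtained consistent and causal equations for symmetric tensors on a class of spaces that includes the symmetric spaces. Related equations appear in \cite{RT} for $AdS_p\times S^q$ with equal radii, in \cite{CK}, and in \cite{Met} for massless fields in plane waves. The second keeps the action and allows infinitely many terms. Lindwasser \cite{Lin} restores gauge invariance for any spin in any background by a series with arbitrarily high derivatives, which resums formally to nonlocal operators. The third uses chiral fields \cite{OS}. It is tied to four dimensions and its action is not real. To our knowledge no action has been available that is at once real, covariant, of finite order, causal and ghost free for general spin in, say, $AdS_4\times S^7$ or a ten dimensional plane wave.

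We prove that such actions exist, for every Young diagram, on the products and plane waves listed in Section 2. The list contains all the maximally supersymmetric backgrounds of ten and eleven dimensional supergravity \cite{FP}. The actions contain inverse powers of the mass, so there is no conflict with \cite{BKL2}. The idea is that consistency reduces to one quadratic equation for a differential operator $J$. In these backgrounds $J$ is, on the mass shell, a matrix function of a single variable $y$, and locality means that this function is a polynomial. We produce a polynomial by matching a solution that is regular near $y=0$ to one that has only a pole at $y=\infty$.

Section 2 fixes the backgrounds and collects the standard facts that are needed. Section 3 reduces the problem to the equation for $J$, solves it in flat space, and shows why the obvious iteration does not stop. Section 4 solves the equation exactly, proves that there are no ghosts, and ends with the full statement of the result. Section 5 discusses its limitations.

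\section{Review}

The signature is mostly plus and the dimension is $D\geq 3$. We shall use the following facts.

\begin{enumerate}

\item {\it Backgrounds.} We consider simply connected spacetimes of two kinds.

(A) $M=M_1\times M_2$. Here $M_1$ is Lorentzian, of dimension $p\geq1$ and constant curvature $\ep_1$. The factor $M_2$ is Riemannian, of dimension $q\geq 1$, and its curvature tensor is $\ep_2$ times that of one of the spaces in the table. Negative $\ep_2$ gives the hyperbolic spaces and $\ep_2=0$ gives flat space. The isotropy group $H_2$ is transitive on unit vectors, with the stabilizer shown.
\[
\begin{array}{c|cccc}
 & S^q & \CC P^n & \mathbb{H}P^n & \mathbb{O}P^2\\ \hline
H_2 & O(q) & U(n)\rtimes \mathbb{Z}_2 & Sp(n)Sp(1) & Spin(9)\\
\mbox{stabilizer} & O(q-1) & U(n-1)\rtimes \mathbb{Z}_2 & Sp(n-1)Sp(1) & Spin(7)
\end{array}
\]
The $\mathbb Z_2$ is complex conjugation. We put $\ep=(\ep_1,\ep_2)$ and $H=O(1,p-1)\times H_2$.

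(B) $M$ is a plane wave \cite{CW},
\be
ds^2=2\,du\,dv+\ep_{ij}x^ix^j\,du^2+dx^idx^i ,
\ee
with $\ep=(\ep_{ij})$ any constant symmetric matrix. The null vector $k=\partial_v$ is parallel. We let $H$ be generated by $-1$ and the null rotations that fix $k$.

In both cases the curvature is parallel, linear in $\ep$ and invariant under $H$. The group $H$ contains $-1$ and the holonomy group. So every $H$-invariant tensor on the tangent space $T$ defines a parallel tensor on $M$, for every $\ep$.

\item {\it Invariant operators.} A {\it multiplet} is a finite orthogonal sum of spaces of real Lorentz tensors, each with plus or minus the usual inner product. We write $-V$ for $V$ with all signs reversed. An $H$-equivariant real polynomial $a(\xi)$, $\xi\in T$, with values in ${\rm Hom}(V,V')$ defines an operator on replacing $\xi_{\mu_1}\cdots\xi_{\mu_j}$ by $\nabla_{(\mu_1}\cdots\nabla_{\mu_j)}$. We call these operators invariant, and $a(\xi)$ the symbol. The formal adjoint has the symbol
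\be\label{adj}
a^\dg(\xi)=a(-\xi)^T ,
\ee
where the transpose refers to the inner products. Reordering derivatives shows that the symbol of a product is the product of the symbols plus lower order terms, which are polynomial in $\ep$ and vanish at $\ep=0$. This rule is homogeneous if $\xi$ has degree one and $\ep$ degree two. Since $-1\in H$, a symbol that maps rank $n$ to rank $n'$ has only terms of degree $n+n'$ modulo 2. We call $a$ skew if $a^\dg=-a$ and unitary if $a^\dg=a^{-1}$. No positivity is implied by these words.

\item {\it Two central operators.} Let $(\Sigma^{\mu\nu}v)_\rho=\delta^\mu_\rho v^\nu-\delta^\nu_\rho v^\mu$ be the Lorentz generators, extended to all tensors, and ${\cal R}_{\mu\nu}=\frac12R_{\mu\nu\rho\sigma}\Sigma^{\rho\sigma}$. The Lichnerowicz operator \cite{Lich} is
\be
\Delta=-\nabla^2-Q,\qquad Q=\tfrac14R_{\mu\nu\rho\sigma}\Sigma^{\mu\nu}\Sigma^{\rho\sigma}.
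\ee
For parallel curvature the Ricci identity gives
\[
[\nabla^2,\nabla_\mu]\phi=2{\cal R}_{\nu\mu}\nabla^\nu\phi+R_{\mu\nu}\nabla^\nu\phi=-[Q,\nabla_\mu]\phi ,
\]
with ${\cal R}$ acting on the indices of $\phi$. Also $Q$ is built from holonomy generators. Hence $\Delta$ commutes with every invariant operator. So does
\be
y=\Delta_2\quad\mbox{in case (A)},\qquad y=-(k\cdot\nabla)^2\quad\mbox{in case (B)} .
\ee
In (A), $\Delta=\Delta_1+\Delta_2$ and the same calculation applies to each factor. In (B) one uses $k^\mu R_{\mu\nu\rho\sigma}=0$. Both $\Delta$ and $y$ are self-adjoint. We set
\be
K=\Delta+m^2 ,\qquad m>0,
\ee
and write $a\approx b$ when $a-b$ is $K$ times an invariant operator.

\item {\it Green functions.} On a globally hyperbolic region, an operator equal to $-\nabla^2$ plus lower order terms has unique retarded and advanced Green operators, supported in the causal future and past of the source \cite{BGP}. Those of $K$ are denoted by $K^{-1}_\pm$. They commute with invariant operators, by uniqueness of the retarded and advanced solutions.

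\item {\it Rigidity.} Let $B_t$ be a real analytic family of associative algebras on one finite dimensional real vector space, with $t$ near $0$ in $\RR^l$. Suppose they share an involution $\dg$ and orthogonal self-adjoint idempotents $1_i$ whose sum is the unit. If $B_0$ is semisimple, there are isomorphisms $\theta_t:B_0\to B_t$ that are analytic in $t$, commute with $\dg$, fix each $1_i$, and have $\theta_0={\rm id}$.

Without $\dg$ and $1_i$ this is the rigidity theorem of \cite{Ger,NR}. It follows from the vanishing of the Hochschild group $H^2(B_0,B_0)$ and the implicit function theorem. To fix the idempotents, follow $\theta_t$ by conjugation with $\sum_i1_i\theta_t(1_i)$. Then $\alpha=\theta_t^{-1}\circ\dg\circ\theta_t\circ\dg$ is an automorphism of $B_0$ near the identity. It fixes the $1_i$ and obeys $\dg\circ\alpha\circ\dg=\alpha^{-1}$. The same is true of $\alpha^{1/2}=\exp(\frac12\log\alpha)$, and so $\theta_t\circ\alpha^{1/2}$ commutes with $\dg$.

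\item {\it Nearby projectors.} Let $P,P'$ be sufficiently close self-adjoint idempotents in a Banach algebra with a continuous involution. Then
\be\label{rot}
u=v(v^\dg v)^{-1/2},\qquad v=P'P+(1-P')(1-P),
\ee
is unitary and $uPu^\dg=P'$. Square roots are always defined by the power series about 1. It follows that a continuous path of self-adjoint idempotents stays in one unitary conjugacy class. Similarly, let $J,J'$ be close, with $J^\dg J=J'^\dg J'=1$. Then
\be\label{rot2}
v=J'J^\dg+(1-J'J'^\dg)(1-JJ^\dg)
\ee
obeys $vJ=J'$ and $v^\dg J'=J$. So $u=v(v^\dg v)^{-1/2}$ is unitary and $uJ=J'$.
\end{enumerate}

\section{Towards an Action for Any Spin}

\head{The Consistency Condition:}

Suppose that we have multiplets $U,W$ and an invariant operator $J:U\to W$ with $J^\dg J\approx1$. Thus
\be\label{main}
J^\dg J=1+KX,\qquad X=X^\dg .
\ee
Take a field $\phi$ in $W$ and fields $\chi,c$ in $U$, and consider
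\be\label{action}
S=-\frac12\int d^Dx\sqrt{-g}\,\Big\{\phi\cdot K\phi-\chi\cdot K\chi+2c\cdot(J^\dg\phi-\chi)+c\cdot Xc\Big\}.
\ee
This form is modelled on the ``triplet'' actions that come from string field theory \cite{Ben}. The equations of motion are
\be
K\phi+Jc=0,\qquad K\chi+c=0,\qquad J^\dg\phi-\chi+Xc=0 .
\ee
By (\ref{main}) their left hand sides, and therefore $S$, are invariant under
\be\label{gauge}
\delta\phi=J\Lambda,\qquad\delta\chi=\Lambda,\qquad\delta c=-K\Lambda .
\ee
The gauge is fixed completely and algebraically by $\chi=0$. Let $E$ be the kinetic operator for $(\phi,c)$ in this gauge, and define $P$ and $N$ by
\be\label{EN}
E=\begin{pmatrix}K&J\\J^\dg&X\end{pmatrix},\qquad
N=\begin{pmatrix}P&KJ\\KJ^\dg&-K^2\end{pmatrix},\qquad P=1-JJ^\dg .
\ee
Multiplying out and using (\ref{main}) gives $EN=NE=K$. Hence $NK_\pm^{-1}$ are retarded and advanced Green operators for $E$. Since $N$ is a differential operator, they are supported in the light cone of the metric. The acausality of \cite{VZ} is therefore absent, however many derivatives $J$ contains. The propagator is $P/K$ for $\phi$, plus contact terms.

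The identity $J^\dg(K\phi+Jc)-K(J^\dg\phi+Xc)=c$ shows that the equations of motion are equivalent to
\be\label{eom}
K\phi=0,\qquad J^\dg\phi=0,\qquad c=0 .
\ee
Let ${\cal S}$ be the space of their solutions, and ${\cal S}_V$ the space of unconstrained solutions of $K\psi=0$ in a multiplet $V$. The maps $\psi\mapsto(P\psi,J^\dg\psi)$ and $(\phi,\Lambda)\mapsto\phi+J\Lambda$ are inverse to each other, so that
\be\label{split}
{\cal S}_W\cong{\cal S}\oplus{\cal S}_U .
\ee
This counts the degrees of freedom. Let $h(n)$, $h_V(n)$ be the numbers of independent Taylor coefficients of order at most $n$ of local solutions. By the Cauchy--Kovalevskaya theorem $h_V(n)\sim2\dim V\,n^{D-1}/(D-1)!$. If both maps have order at most $l$, then $h_W(n-l)\leq h(n)+h_U(n)\leq h_W(n+l)$. Thus
\be\label{dof}
h(n)\sim2\,(\dim W-\dim U)\,\frac{n^{D-1}}{(D-1)!},
\ee
which is the count for $\dim W-\dim U$ polarizations.

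\head{Flat Space:}

Let $a(\xi)$ be a Lorentz invariant symbol from rank $n$ to rank $n'$, and $e_0$ a unit timelike vector. Its rest frame value is $\hat a=i^{n-n'}a(ime_0)$. This is a real $O(D-1)$-equivariant map. The assignment respects products, and by (\ref{adj}) it turns adjoints into transposes. If $\hat a=0$, then $a$ vanishes on the complex quadric $\xi^2=m^2$, which is one orbit, and so $a\approx0$. Every real equivariant map occurs, because it is built from the metric and $e_0$, and we may replace $e_0$ by $\xi/im$. On-shell operators are thus the same thing as maps of little group representations.

Let $Y$ be an irreducible tensor representation of $O(D-1)$, given by a Young diagram with $n$ boxes. Let $V_Y$ be the traceless Lorentz tensors of the same shape. The spatial traceless components form a positive copy of $Y$ in $V_Y$. The corresponding operator $\Pi_Y$ is the on-shell projector onto transverse traceless tensors. There is an orthogonal decomposition $V_Y=Y\oplus\bigoplus_Zs_ZZ$, in which $s_Z=\pm$ is the sign of the inner product and each $Z$ has fewer than $n$ boxes. Define recursively
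\be
W_Y=V_Y\oplus\bigoplus_Zs_ZU_Z,\qquad U_Y=\bigoplus_Zs_ZW_Z .
\ee
By induction $W_Y$ is isometric to $Y\oplus U_Y$ as a representation of $O(D-1)$. So there are Lorentz invariant operators $J_0:U_Y\to W_Y$ and $\iota:V_Y\to W_Y$ with
\be\label{flat}
J_0^\dg J_0\approx1,\qquad 1-J_0J_0^\dg\approx\iota\iota^\dg,\qquad\iota^\dg\iota\approx\Pi_Y,\qquad \iota\Pi_Y\approx\iota .
\ee
The solutions of (\ref{eom}) are then $\phi=\iota\psi$, with $\psi$ a transverse traceless field of shape $Y$ and mass $m$. Also $\dim W_Y-\dim U_Y=\dim Y$.

For spin 1, $U_Y$ is a scalar of negative sign and $J_0=\partial_\mu/m$. Eliminating $c$ at $\chi=0$ gives the Proca action. For spin 2, $\phi$ is a symmetric tensor with its trace and $\chi$ is a vector and a scalar. These match the fields $S_{\mu\nu},S_\mu,S_5$ of \cite{S}.

\head{Why Iteration Is Not Enough:}

In curved space $J_0^\dg J_0\approx1+O(\ep)$, and $J_0(J_0^\dg J_0)^{-1/2}$ solves (\ref{main}) as a formal series. In constant curvature the on-shell operators form a finite dimensional algebra, so for small $\ep$ this series converges to a differential operator. In our backgrounds it contains, in general, arbitrarily high powers of $y$.

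The difficulty can be seen already at spin 2. To project a symmetric tensor onto its transverse part one must invert
\[
\Lambda_\nu\mapsto-\nabla^\mu(\nabla_\mu\Lambda_\nu+\nabla_\nu\Lambda_\mu)=\Delta\Lambda_\nu-2R_\nu{}^\mu\Lambda_\mu-\nabla_\nu\nabla\cdot\Lambda .
\]
In case (A), let the Ricci tensor of $M_i$ be $r_i$ times its metric. Take $\Lambda$ to be a combination of the gradients of an on-shell scalar along $M_1$ and along $M_2$. The operator becomes a $2\times2$ matrix, with
\be
\det\begin{pmatrix}-2m^2-2r_1-y&y\\-m^2-y&-m^2-2r_2+y\end{pmatrix}=2(m^2+r_1)(m^2+2r_2)+2(r_2-r_1)\,y .
\ee
Unless $M$ is Einstein, the inverse has a pole at $|y|\sim m^4/|r_2-r_1|$ and is not a differential operator. The pole is invisible at any finite order in the curvature. An exact construction must therefore control the region of large $y$.

\section{$AdS\times S$ and Plane Wave Actions}

\head{The Algebra of Invariant Operators:}

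Fix a multiplet $V$. We first show that the invariant symbols from $V$ to $V$ form a finitely generated free module over the polynomials in the leading symbols of $\Delta$ and $y$. These are $-\xi^2$, and $-\xi_2^2$ or $-(k\cdot\xi)^2$. We also find the quotient at $\Delta=0$, $y=1$.

In case (A) write $\xi=\xi_1+\xi_2$. After complexifying we may replace $O(1,p-1)$ by $O(p)$, and decompose ${\rm End}\,V$ into products $F_1\otimes F_2$ of representations of the two factors of $H$. A polynomial in $\xi_i$ is uniquely a sum of powers of $\xi_i^2$ times harmonic polynomials. The harmonic polynomials restrict to a complete set of functions on the unit sphere, where the $i$-th factor of $H$ is transitive. By Frobenius reciprocity, evaluation at one unit vector identifies the equivariant harmonic polynomials with values in $F_i$ with the vectors of $F_i$ fixed by the stabilizer. This gives a finite homogeneous basis over $\CC[\xi_1^2,\xi_2^2]$, and so the real graded module is free too. Choose a complex vector $\xi_*$ with $\xi_1^2=1$, $\xi_2^2=-1$. Evaluation at $\xi_*$ identifies the complexified quotient with ${\rm End}_{H_*}V_\CC$, where $H_*$ is $O(p-1)$ times the stabilizer in the table.

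In case (B) write $\xi=\kappa\bar k+\nu k+\xi_\perp$, with $\bar k$ null and $k\cdot\bar k=1$. For $\kappa\neq0$ a unique null rotation, polynomial in $\xi_\perp/\kappa$, takes $\xi$ to $\kappa\bar k+(\xi^2/2\kappa)k$. Restriction to these points embeds the symbols invariant under null rotations in $\RR[\xi^2,\kappa^{\pm1}]\otimes{\rm End}\,V$. The embedding becomes onto when $\kappa$ is inverted. The order of the pole in $\kappa$ is bounded, for the following reason. A null rotation is the raising operator of an $sl_2$ containing the boost, so an invariant symbol has only nonnegative boost weights. The weights of $\kappa$ and $\nu$ are $1$ and $-1$. Hence a term $\kappa^i\nu^j$ has $j-i$ at most the largest weight in ${\rm End}\,V$. The $H$-invariant symbols thus lie in a finitely generated module over $\RR[\xi^2,\kappa^2]$, and so are finitely generated. If $\kappa^2a=\xi^2b$ with $a,b$ invariant, then $a$ is $\xi^2$ times an invariant symbol. So $\xi^2,\kappa^2$ is a regular sequence on this graded module, which is therefore free. Evaluation at $\xi_*=i\bar k$ identifies the complexified quotient with ${\rm End}\,V_\CC$. Here $H_*$ is trivial.

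Choose a real basis $e_\alpha$, homogeneous of degrees $d_\alpha$. We take each $e_\alpha$ to map one summand of $V$ to one summand, and the real span of the $e_\alpha$ to be stable under $\dg$. By induction on the order, the operators $e_\alpha$ are a basis of the invariant operators over $\RR[\Delta,y]$, for every $\ep$. Thus
\be\label{struct}
e_\alpha e_\beta=\sum_\gamma c^\gamma_{\alpha\beta}(\Delta,y,\ep)\,e_\gamma ,
\ee
where $c^\gamma_{\alpha\beta}$ is a real homogeneous polynomial of degree $(d_\alpha+d_\beta-d_\gamma)/2$. The adjoint acts on the $e_\alpha$ by a constant matrix. Giving $\Delta$ and $y$ numerical values defines a finite dimensional algebra $\A(\Delta,y,\ep)$. Homogeneity gives, for $y>0$,
\be\label{scale}
\A(\Delta,y,\ep)\cong\A(\Delta/y,1,\ep/y),
\ee
the basis on the right corresponding to $y^{-d_\alpha/2}e_\alpha$ on the left. Large $y$ is therefore governed by $\A_*=\A(0,1,0)$. We have shown that $\A_*\otimes\CC={\rm End}_{H_*}V_\CC$ with $H_*$ compact. So $\A_*$ is semisimple.

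We need one more property:
\be\label{span}
\A_*\ \mbox{is spanned by self-adjoint elements and commutators.}
\ee
Every $h\in H_*$ is conjugate in $H_*$ to its inverse. For the orthogonal groups this follows from the normal form of an orthogonal matrix. For $Sp(n-1)Sp(1)$ and $Spin(7)$ it holds because $-1$ is in the Weyl group. A unitary matrix can be diagonalized, and is then inverted by complex conjugation. An antiunitary map is a sum of blocks $z\mapsto\bar z$ and $(z_1,z_2)\mapsto(e^{i\vartheta}\bar z_2,e^{-i\vartheta}\bar z_1)$ \cite{Wig}, and is inverted by exchanging $z_1$ and $z_2$. Now let $\rho=(-1)^{\rm rank}$, which commutes with $H_*$. At $\xi_*$, (\ref{adj}) reads $a^\dg=\rho a^T\rho$. Therefore
\[
{\rm tr}(a^\dg h)={\rm tr}(ah^{-1})={\rm tr}(ah)\qquad\mbox{for all }h\in H_* .
\]
By the independence of characters, $a-a^\dg$ is traceless in every simple factor of $\A_*\otimes\CC$. It is then a sum of commutators, which proves (\ref{span}).

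\head{Auxiliary Fields:}

We enlarge the multiplets of Section 3 to
\be
L=W_Y^{\oplus3},\qquad W=L\oplus(-L),\qquad U=U_Y\oplus W_Y^{\oplus2}\oplus(-L),
\ee
and let $J_0$ be the identity on the new summands. Equation (\ref{flat}) and the difference $\dim W-\dim U$ are unchanged, and in flat space the new fields vanish by (\ref{eom}). Their purpose is to supply unipotent unitary transformations. This is the usual stabilization of hermitian $K$-theory \cite{Knus}.

From now on $\Delta=-m^2$ unless stated otherwise. For a radius $R$ to be chosen below, let $\B$ be the Banach space of sums $\sum_\alpha f_\alpha(y)e_\alpha$ for $V=U\oplus W$, where
\[
f_\alpha=\sum_{j\in\mathbb Z}f_{\alpha j}\,y^j,\qquad f_{\alpha j}\in\RR,\qquad\sum_j|f_{\alpha j}|R^j<\infty .
\]
Equation (\ref{struct}) defines a continuous product on $\B$ that depends polynomially on $\ep$. Let $\B^+$ consist of the elements with only powers $j\geq0$. Let $\B^-$ consist of those with only $j\leq-j_0$, where $j_0\geq1$ is at least the degree in $y$ of all the $c^\gamma_{\alpha\beta}$. For every $\ep$ these are closed subalgebras, stable under $\dg$. Their direct sum has finite codimension in $\B$.

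\head{Solution at Small $y$:}

Expand $J_0$ in the $e_\alpha$ and keep the same coefficients for $\ep\neq0$. For small $\ep$, $J_0^\dg J_0$ is close to 1 in $\B^+$. So
\be
\Jin=J_0(J_0^\dg J_0)^{-1/2}\in\B^+
\ee
is analytic in $\ep$, obeys $\Jin^\dg\Jin=1$, and equals $J_0$ at $\ep=0$.

\head{Solution at Large $y$:}

Apply item 5 of Section 2, with the $1_i$ the projectors onto the summands of $V$. It gives isomorphisms $\theta(\sigma,\tau):\A_*\to\A(\sigma,1,\tau)$, whose matrix elements are convergent real power series near $\sigma=\tau=0$. Fix $R$ so large that they converge at $\sigma=-m^2/y$, $\tau=\ep/y$ whenever $|y|\geq R/2$ and $|\ep|\leq m^2$. Define
\be\label{Theta}
\Theta\,e_\alpha=\sum_\beta y^{(d_\alpha-d_\beta)/2}\,\big[\theta(-m^2/y,\ep/y)\,\theta(-m^2/y,0)^{-1}\big]_{\beta\alpha}\,e_\beta .
\ee
Since $\theta$ fixes the $1_i$, only terms with $d_\alpha-d_\beta$ even occur. So $\Theta$ is single valued, and has at most a pole at $y=\infty$, of order bounded independently of $\ep$. By (\ref{scale}) it is an isomorphism from $\A(-m^2,y,0)$ to $\A(-m^2,y,\ep)$ that commutes with $\dg$. This holds for real $y\geq R/2$, and by analytic continuation for all $|y|\geq R/2$. Hence
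\be
\Jout=\Theta(J_0)\in\B
\ee
is analytic in $\ep$, obeys $\Jout^\dg\Jout=1$, and equals $J_0$ at $\ep=0$. The powers of $y$ in it are bounded above, uniformly in $\ep$.

\head{Compatibility of the Two Solutions:}

By (\ref{rot2}) there is a unitary $u(\ep)$ in the $W$ block of $\B$, analytic in $\ep$, with
\be\label{match}
\Jin=u\,\Jout,\qquad u(0)=1 .
\ee
We shall write $u$ as a unitary element of $\B^+$ times a unitary element with only a pole at infinity, in the manner of Birkhoff \cite{Bir}. The obstacle is the finite dimensional gap between $\B^+$ and $\B^-$. We fill it with skew elements of square zero, whose exponentials have poles of finite order.

Use the null combinations $(w,\pm w)/\sqrt2$ as a basis of $W=L\oplus(-L)$. The skew elements of the $W$ block are then the matrices $\left(\begin{smallmatrix}a&b\\c&-a^\dg\end{smallmatrix}\right)$, with entries acting on $L$ and with $b,c$ skew. Among them are
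\be\label{nil}
\begin{pmatrix}0&b\\0&0\end{pmatrix}\qquad\mbox{and}\qquad
\begin{pmatrix}bc&-bcb\\c&-cb\end{pmatrix}=\begin{pmatrix}b\\1\end{pmatrix}c\begin{pmatrix}1&-b\end{pmatrix}.
\ee
Both have square zero, for every $\ep$. We claim that at $\ep=0$ they span all the skew elements. Taking $b=0$ in the second gives the lower triangular ones. It is therefore enough to show that the products $bc$ of skew elements span the $L$ block.

That block is the algebra of $3\times3$ matrices over the block $\C$ belonging to one copy of $W_Y$. With matrix units $E_{ij}$ and $f\in\C$, the elements $s_{ij}(f)=fE_{ij}-f^\dg E_{ji}$ are skew. For distinct $i,j,l$,
\[
s_{ij}(f)s_{jl}(1)=fE_{il},\qquad s_{ij}(f)s_{ji}(g)=fg\,E_{ii}+(gf)^\dg E_{jj} .
\]
The first gives all off-diagonal entries. With $t_{ij}(f)=s_{ij}(f)s_{ji}(1)$, the second gives
\[
t_{12}(f)-t_{32}(f)+t_{31}(f)=(f+f^\dg)E_{11},\qquad s_{12}(f)s_{21}(g)-t_{12}(gf)=[f,g]E_{11},
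\]
and likewise for $E_{22}$ and $E_{33}$. It remains to see that the map $(f,g_\alpha)\mapsto f+f^\dg+\sum_\alpha[g_\alpha,e_\alpha]$ is onto $\C$, where the $e_\alpha$ run over the basis of $\C$. This map is a real polynomial matrix $F(y)$. At each point of the circle $|y|=R$ the complexified algebra is isomorphic, with its involution, to $\A_*\otimes\CC$ for the multiplet $W_Y$. So $F(y)$ is surjective there by (\ref{span}). Put $F^*(y)=F(R^2/y)^T$, with the ordinary matrix transpose. Then $F^*(FF^*)^{-1}$ is a real rational right inverse with no poles on the circle. This proves the claim.

Laurent polynomials are dense. We can therefore choose finitely many elements $n_1,\dots,n_r$ of the form (\ref{nil}), with $b,c$ Laurent polynomials, that at $\ep=0$ are a basis of the skew elements modulo $\B^+\oplus\B^-$. Define $n_i(\ep)$ by the same $b,c$ and the product at $\ep$. For skew $z_\pm$ in the $W$ block of $\B^\pm$ and real $t_i$, consider
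\be
\Phi(z_+,t,z_-;\ep)=\log\Big[e^{-z_+}\prod_{i=1}^r\big(1+t_in_i(\ep)\big)\,e^{z_-}\Big].
\ee
Each factor is unitary, so $\Phi$ is an analytic map, defined near the origin, into the skew elements. Its derivative in $(z_+,t,z_-)$ at the origin is $-z_++\sum t_in_i(0)+z_-$, which is an isomorphism of Banach spaces. By the analytic implicit function theorem, $\Phi=\log u(\ep)$ has a solution for small $\ep$ that is analytic and vanishes at $\ep=0$. Substituting in (\ref{match}), we obtain two expressions for one element $J$:
\be\label{J}
J\equiv e^{z_+}\Jin=\prod_{i=1}^r(1+t_in_i)\,e^{z_-}\Jout .
\ee
The first has no negative powers of $y$. The second has no powers above a bound independent of $\ep$, since $e^{z_-}-1\in\B^-$. Therefore {\it $J$ is a polynomial in $y$ of bounded degree}. It is analytic in $\ep$, equals $J_0$ at $\ep=0$, and obeys $J^\dg J=1$.

To go off shell, regard the polynomial $J-J_0$ as a differential operator and add it to the full expansion of $J_0$ over $\RR[\Delta,y]$. The coefficients of $J^\dg J-1$ in the basis $e_\alpha$ vanish at $\Delta=-m^2$. Dividing them by $K$ gives a self-adjoint $X$, analytic in $\ep$ and of bounded order. This solves (\ref{main}) exactly.

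\head{Absence of Ghosts:}

The residue of the propagator is $P=1-JJ^\dg$. The inner product on $W$ is indefinite, so its sign has to be examined. We do this at each value of $y$. In case (A) these are the Kaluza--Klein levels. Since $\Delta_2$ differs from $-\nabla^2$ on $M_2$ by a bounded term of order $\ep$, they lie in $y\geq-m^2/2$ for small $\ep$. In case (B), $y=\omega^2>0$ for a mode $e^{-i\omega v}$. We call the following fields {\it positive}, when they carry the usual sign of the inner product.

\begin{itemize}
\item In (A), tensors that are transverse and traceless in their $M_1$ indices, with any $M_2$ indices. These are ordinary massive fields on $M_1$, with $\Delta_1=-\mu^2$ and $\mu^2=m^2+y$. For small $\ep$ they are far above the unitarity bounds of AdS and dS.
\item In (B), tensors whose contraction with $k$ on any index vanishes. Their norm on a surface of constant $u$ is $2\omega\int d^{D-2}x\,\bar\psi\cdot\psi$, and $\bar\psi\cdot\psi\geq0$ pointwise.
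\end{itemize}

We show that, for $\ep$ small independently of $y$,
\be\label{pos}
P=\lambda^\dg\lambda\quad\mbox{in }\A(-m^2,y,\ep),\qquad\mbox{with $\lambda$ taking values in positive fields.}
\ee
The pole in the exchange between sources $j$ is then that of positive fields with sources $\lambda j$. This is what we mean by the absence of ghosts. The target of $\lambda$ is now included in $V$. We may increase $R$ accordingly, since $J$ has already been fixed.

{\it Case (A).} At $\ep=0$ we have $\xi^2=m^2$ and $\xi_1^2=\mu^2$. The vector $\zeta=\xi/m+\xi_1/\mu$ has $\zeta^2=2+2\mu/m$. The reflection $1-2\zeta\zeta^T/\zeta^2$ is real and unitary, and takes $\xi/m$ to $-\xi_1/\mu$. Apply $\iota^\dg$, and then this reflection on every index. The result is transverse to $\xi_1$. Now decompose its $M_1$ indices into transverse traceless parts, using the rest frame correspondence of Section 3 on $M_1$. By (\ref{flat}) this gives an element $\lambda_0$, continuous in $y$, with
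\be\label{pos0}
P=\lambda_0^\dg\,\Pi\,\lambda_0\qquad(\ep=0).
\ee
Here $\Pi$ is a direct sum of transverse traceless projectors $\Pi_Z$ on $M_1$.

These projectors extend to curved $M_1$. The invariant operators on $M_1$ at $\Delta_1=-\mu^2$ form a finite dimensional algebra. After rescaling, it depends only on $\ep_1/\mu^2$, which is small uniformly in $y$, and it is semisimple at $\ep_1=0$. Transport $\Pi_Z$ by the isomorphism of item 5. In flat space $\Pi_Z$ is annihilated by every operator into tensors of lower rank, because these do not contain $Z$. The isomorphism preserves this property, so the divergence of the transported $\Pi_Z$ vanishes. We obtain a continuous family of self-adjoint idempotents $\Pi(y,\ep)$ with values in positive fields.

On the compact interval $-m^2/2\leq y\leq R$, the element $w=P\lambda_0^\dg\Pi\lambda_0P+1-P$ is uniformly close to 1 for small $\ep$. It commutes with $P$, and $\lambda=\Pi\lambda_0Pw^{-1/2}$ satisfies (\ref{pos}). For $y\geq R$, use $\Theta$ to identify all the algebras along the path $t\ep$, $0\leq t\leq1$, with the flat one. Then $P$ and $\Pi$ trace continuous paths of self-adjoint idempotents in a fixed algebra. By item 6 each remains unitarily conjugate, within its own block, to its value at $t=0$. So (\ref{pos0}) gives $P=\lambda'^\dg\Pi\lambda'$ at $t=1$, and we take $\lambda=\Pi\lambda'$.

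{\it Case (B).} At $\ep=0$, the projector orthogonal to $k$ and $\xi$ is
\[
\pi_1=1-\frac{k\xi^T+\xi k^T}{\kappa}+\frac{\xi^2\,kk^T}{\kappa^2},\qquad\frac1\kappa=-\frac\kappa y .
\]
The map $\psi\mapsto(\pi_1\psi,\;m\,k\cdot\psi/\kappa)$ into $T\oplus\RR$ is isometric on vectors transverse to $\xi$. Indeed $\kappa^\dg=-\kappa$, so the two parts have norms $\bar\psi\cdot\psi-m^2|k\cdot\psi|^2/y$ and $m^2|k\cdot\psi|^2/y$. Applying $\iota^\dg$ and then this map on every index gives (\ref{pos0}), with $\Pi=(\pi_1\oplus1)^{\otimes n}$.

A boost normalizes $H$ and rescales $y$ and $\ep$ inversely. Combining it with homogeneity,
\[
\A(-m^2,y,\ep)\cong\A(-s^2m^2,\,1,\,s^4y\ep)\qquad\mbox{for every }s>0,
\]
and this preserves the property of having values in positive fields. For given $y$ we choose $s$ so small that the whole path $t\ep$ is mapped close to $\A_*$. Items 5 and 6 then give $P=\lambda'^\dg\Pi'\lambda'$ as before, where $\Pi'$ is the transported flat projector. Let $\pi$ be the operator whose symbol is the above formula for $\Pi$ at $y=1$, with its denominators cleared by a power of $-\kappa^2$. It has values in positive fields, since $k^T\pi_1=0$ identically in $\xi$. Both $\pi$ and $\Pi'$ tend to the same self-adjoint idempotent of $\A_*$ as $s\to0$. So
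\[
\gamma=\pi\Pi'\big(\Pi'\pi^\dg\pi\Pi'+1-\Pi'\big)^{-1/2}
\]
is defined for small $s$, and $\gamma^\dg\gamma=\Pi'$. Then $\lambda=\gamma\lambda'$ satisfies (\ref{pos}).

\head{Comparison with Other Flat Actions:}

At $\ep=0$ our action has different auxiliary fields from those of Fierz and Pauli or Singh and Hagen \cite{SH}. The difference is inessential. Call an expression local if it is a differential operator. By (\ref{EN}) and (\ref{flat}), $G=E^{-1}$ is $\iota\iota^\dg/K$ plus a local term. Let $E'$ be any self-adjoint Lorentz invariant kinetic operator whose inverse $G'$ is $\iota'\iota'^\dg/K$ plus a local term, where $\iota'\approx\iota'\Pi_Y$ is injective on $Y$ in the rest frame. Then $E'\iota'\approx0$. Put $a=\iota'\iota^\dg$ and choose $b$ with $b\iota'\approx\iota$. The operators
\[
C=G'-aGa^\dg,\qquad\ell=Ga^\dg E',\qquad\ell'=(1-ba)G
\]
are local. Add to $\Psi=(\phi,c)$ two nonpropagating fields $\psi,\eta$ with kinetic operator $\left(\begin{smallmatrix}0&1\\1&-C\end{smallmatrix}\right)$, and set
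\[
\psi'=\psi+a\Psi,\qquad\Psi'=\Psi-\ell\psi',\qquad\eta'=\eta-E'\psi' .
\]
Then $\psi'$ has the propagator $G'$ and decouples from $\Psi'$ and $\eta'$. The remaining propagators are
\[
\langle\eta'\eta'\rangle=-E',\qquad\langle\Psi'\eta'\rangle=-\ell,\qquad\langle\Psi'\Psi'\rangle=(1-\ell a)G=bC\ell^\dg+\ell'(1-a^\dg\ell^\dg),
\]
and all are local. The change of variables is a succession of shifts, so it stays local and invertible when it is covariantized. The flat limit can therefore be taken to be $E'$ itself, together with decoupled fields that do not propagate.

\head{Result:}

The allowed range of $\ep$ is proportional to $m^2$, by dimensional analysis. In case (B) the rescaling $u\to tu$, $v\to v/t$ makes $\ep$ as small as we like. We have thus proved the following.

\medskip\noindent{\bf Theorem.} {\it Fix one of the families of backgrounds (A) or (B), and an irreducible tensor representation $Y$ of $O(D-1)$. There is a $\delta>0$ such that, for $m>0$ and $|\ep|<\delta m^2$, the action (\ref{action}) with $J$ given by (\ref{J}) has these properties.
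\begin{enumerate}
\item It is real, is built from covariant derivatives and parallel tensors, and has the gauge invariance (\ref{gauge}). Its coefficients are analytic in $\ep$ and the number of derivatives is bounded independently of $\ep$.
\item At $\ep=0$ it is Lorentz invariant and describes one particle of mass $m$ and spin $Y$.
\item In the gauge $\chi=0$ its equations are equivalent to $(\Delta+m^2)\phi=0$, $J^\dg\phi=0$, $c=0$. They propagate $\dim Y$ polarizations, in the sense of (\ref{split}) and (\ref{dof}).
\item On every globally hyperbolic region it has retarded and advanced Green operators supported in the light cone of the metric.
\item It has no ghosts, in the sense of (\ref{pos}), at any Kaluza--Klein level or light cone momentum.
\end{enumerate}
For the plane waves this gives an action for every $\ep_{ij}$ and every $m>0$.}

\medskip
A massive level of the open bosonic string, or of the Neveu--Schwarz sector, is a finite sum of representations $Y$. Adding the actions gives a consistent action for the whole level.

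\section{Conclusions}

The exact action of \cite{S} was for spin 2 and constant curvature. We have shown that exact actions exist for massive bosons of every spin and symmetry type, in a class of backgrounds that includes $AdS_5\times S^5$, $AdS_4\times S^7$, $AdS_7\times S^4$, $AdS_4\times\CC P^3$ and all symmetric plane waves. Neither the Einstein condition nor conformal flatness is needed. What is used is that the on-shell operators depend on one continuous variable, and that their algebra is rigid when this variable is large.

The result has limitations. It is an existence theorem: (\ref{J}) determines $J$ once the stated choices are made, but we have not found its coefficients in closed form. We have not minimized the number of fields or derivatives, or estimated $\delta$. The couplings use the parallel tensors of the background, such as the metrics of the two factors, and are not shown to be polynomials in the Riemann tensor alone. Nor do we claim that they are the couplings selected by a world sheet theory, which would also fix the dependence on fluxes and the shifts in the masses.

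Several extensions remain open. Fermions need a first order version of (\ref{action}) and a substitute for (\ref{span}). In products of three or more factors, such as $AdS_3\times S^3\times T^4$, the on-shell operators depend on two or more variables, and matching across a single circle is no longer enough. We do not know whether a local causal action exists there for all spins. Finally, everything here is free, and interactions among the modes have not been considered.

\end{document}
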